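\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sp}{\mathcal{P}}
\newcommand{\fs}{f_{\mathrm{sys}}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\Z}{\mathbb{Z}}

\title[The Morse--Smale property of the Thurston spine]{The Morse--Smale Property
of the Thurston Spine:\\ A Short Proof and a Counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Thurston spine; systole; Teichm\"uller space; topological Morse function}

\begin{document}

\begin{abstract}
The Thurston spine is the set of hyperbolic surfaces that are filled by their
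systoles. A theorem of Irmer asserts that wherever the systole function can be
increased to first order, it can be increased within the spine. This paper gives
a short proof under an additional hypothesis on the angles at which curves cross
the systoles. It also shows that the hypothesis cannot be dropped: as a statement
about first derivatives, the assertion fails at an explicit surface of genus 20.
\end{abstract}

\maketitle

\section{Introduction}

A systole of a closed hyperbolic surface is a closed geodesic of least length.
This length defines a function $\fs$ on the Teichm\"uller space $\T_g$, which is
a topological Morse function \cite{Akrout,SchmutzMorse}. The surfaces filled by
their systoles form the Thurston spine $\Sp_g$. It was proposed in
\cite{Thurston} as a deformation retract of $\T_g$; see \cite{Ji} for a
discussion.

The main theorem of \cite[Theorem 1.1]{Irmer} states that if the cone of increase
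of $\fs$ at $x\in\Sp_g$ is full, then it meets the tangent cone of $\Sp_g$. Both
cones contain the zero vector, so the content lies in the explanation that
accompanies the statement: some direction tangent to $\Sp_g$ lengthens all the
systoles, and so $\fs$ acquires no new critical points on being restricted to
$\Sp_g$. In \cite{IrmerRetraction} the theorem is used in this sense, to exclude
stationary points of the restriction. In terms of the length functions $L(c)$,
the conclusion is the following.
\begin{itemize}
\item[$(*)$] The tangent cone of $\Sp_g$ at $x$ contains a vector $v$ with
$dL(c)(v)>0$ for every systole $c$.
\end{itemize}

This paper gives a short proof of $(*)$ under an extra hypothesis, and shows that
no proof is possible without one. Call a curve $\delta$ \emph{neutral} at $x$ if,
for each systole, the cosines of the angles at which it crosses $\delta$ add up
to zero.

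\begin{Theorem}\label{thm:positive}
Suppose the cone of increase at $x\in\Sp_g$ is full. Suppose also that no curve
is neutral at $x$, or that the lengths of the systoles have linearly independent
differentials at $x$. Then there is an analytic path
$\gamma\colon[0,\epsilon)\to\Sp_g$ with $\gamma(0)=x$ and
$\fs(\gamma(t))=\fs(x)+t$. In particular, $(*)$ holds.
\end{Theorem}

The proof minimises one generic length function. It does not need the Lipschitz
maps, loci, sets of minima or Voronoi decompositions of \cite{Irmer}.

\begin{Theorem}\label{thm:negative}
There is a point $x\in\Sp_{20}$ at which the cone of increase is full and $(*)$
is false. More precisely, ten of the systoles at $x$ satisfy $dL(c)(v)\leq0$ for
every $v$ in the tangent cone of $\Sp_{20}$.
\end{Theorem}

In other words, $\fs$ can be increased to first order in $\T_{20}$ at this point,
but not in $\Sp_{20}$. The argument in \cite{Irmer} uses Lemma 3.7 of that paper
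to conclude that a set of systoles fills if its length differentials span those
of all the systoles. At $x$ this implication is false (Remark \ref{rem:fail}).

One could weaken $(*)$ by allowing the systoles to grow only to higher order, so
that $v$ is a nonzero vector on the boundary of the cone of increase. Theorem
\ref{thm:negative} does not contradict this weaker reading, and \emph{this paper
does not decide it in general}. Besides the cases in Theorem \ref{thm:positive},
growth of some order is obtained in the following case.

\begin{Proposition}\label{prop:minimal}
Suppose the systoles at $x$ fill, and no proper subset of them does. Then there
are points $y$ arbitrarily close to $x$ with the same systoles and with
$\fs(y)>\fs(x)$.
\end{Proposition}

The other results of \cite{Irmer}, on balanced strata and on critical points, are
not considered here, and no result of that paper is assumed.

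Two ideas are taken from \cite{Irmer}: looking for a spanning set of systoles,
and twisting along a curve that crosses only one systole. Reaching a spanning set
by generic minimisation imitates the way a vertex is found in linear programming.
The counterexample is built from rings of right-angled polygons. Related rings
appear in work of Schmutz Schaller \cite{SchmutzMaxima,SchmutzMorse} and of
Fortier Bourque and Rafi \cite{FBR}. Estimating lengths one polygon at a time,
and averaging over symmetries, follow \cite{FB,FBR}. The new ingredient is a pair
of rings whose systoles respond at different rates to their common boundary.

\textbf{Organisation of the paper.} Section \ref{sec:defs} fixes notation.
Theorem \ref{thm:positive} and Proposition \ref{prop:minimal} are proven in
Section \ref{sec:proof}. Section \ref{sec:rings} studies the rings, and in
Section \ref{sec:example} two of them are glued to prove Theorem
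\ref{thm:negative}.

\section{Definitions and conventions}\label{sec:defs}

Closed surfaces are connected, orientable and of genus $g\geq2$. A \emph{curve}
is an isotopy class of essential simple closed curves, and is identified with its
geodesic when convenient. A set of curves \emph{fills} if their geodesics cut the
surface into disks. Equivalently, every curve has nonzero geometric intersection
number with one of them.

\textbf{Length functions.} The length $L(c)$ of a curve is an analytic function
on $\T_g$. It is a Fenchel--Nielsen coordinate, so $dL(c)$ never vanishes. Every
$x\in\T_g$ has a neighbourhood on which all systoles are among the finitely many
systoles of $x$. This is called \emph{local finiteness}.

\textbf{Twist flow.} Twisting along a curve $\delta$ is the flow of a nowhere
vanishing vector field $\tw_\delta$. It preserves $L(c)$ if $c$ does not cross
$\delta$. Otherwise $L(c)$ is strictly convex along the flow lines
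\cite{Kerckhoff}. Wolpert's formula \cite{Wolpert} states that
$dL(c)(\tw_\delta)$ is the sum of the cosines of the angles at which $c$ crosses
$\delta$. Hence $\delta$ is neutral exactly when $dL(c)(\tw_\delta)=0$ for every
systole $c$.

\textbf{Tangent cones and cones of increase.} The \emph{tangent cone} of a subset
of $\T_g$ at $x$ consists of the initial velocities of smooth paths in the subset
starting at $x$. In a chart, each such vector is a limit of $(y_n-x)/t_n$, with
$y_n$ in the subset and $t_n\to0^+$. Theorem \ref{thm:negative} will be proven
for all limits of this form, so neither theorem depends on which of the two
notions is used.

Let $C$ be the set of systoles at $x$. The \emph{cone of increase} is the tangent
cone of the set where $L(c)\geq\fs(x)$ for all $c\in C$. It is \emph{full} if it
has dimension $6g-6$. Call $v$ \emph{increasing} if $dL(c)(v)>0$ for all
$c\in C$. The cone of increase contains the increasing vectors, and its other
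vectors lie in the hyperplanes $\ker dL(c)$. It is therefore full if and only if
an increasing vector exists.

\textbf{Trigonometry.} Two formulas from \cite[Section 2.3]{Buser} will be used.
In a quadrilateral with three right angles and a fourth angle $\varphi$, the two
sides not adjacent to that angle satisfy $\sinh a\sinh b=\cos\varphi$. In a
right-angled pentagon, two adjacent sides $a,b$ and the side $c$ disjoint from
both satisfy $\sinh a\sinh b=\cosh c$.

\section{Proof of the Morse--Smale property}\label{sec:proof}

Throughout this section, $C$ is the set of systoles at $x$ and $s=\fs(x)$. The
first lemma uses only calculus and local finiteness.

\begin{Lemma}\label{lem:path}
Suppose there is an increasing vector at $x$. Then there are a subset
$C'\subset C$ and an analytic path $\gamma$ starting at $x$ such that
\begin{enumerate}
\item $\{dL(c)\mid c\in C'\}$ is a basis of $\mathrm{Span}\{dL(c)\mid c\in C\}$
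at $x$;
\item for small $t\geq0$, the curves in $C'$ are systoles at $\gamma(t)$, of
length $s+t$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Work in an analytic chart centred at $x$. Let $V$ be a linear complement to the
common kernel of the $dL(c)$, $c\in C$. These differentials span $V^*$, and $V$
contains an increasing vector $v$. The map $(L(c))_{c\in C}$ is injective on a
small closed ball $D\subset V$ centred at $x$.

Call $E\subset C$ \emph{deficient} if its differentials at $x$ do not span $V^*$.
Finitely many proper subspaces cannot cover an open set. So there is a function
$F=\sum_{c\in C}a_cL(c)$, with all $a_c>0$, whose differential at $x$ is not in
the span of any deficient set. For each deficient $E$, take a vector in $V$ on
which $dF$ is negative and $dL(c)$ vanishes for $c\in E$. Adding a small positive
multiple of $v$ gives $w_E\in V$ with
\begin{equation}\label{eq:descent}
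dF(w_E)<0,\qquad dL(c)(w_E)>0\quad\text{for all }c\in E.
\end{equation}
After shrinking $D$, these inequalities hold at every point of $D$.

There is a constant $M$ such that, for small $t>0$, the compact set
\[
K_t=\{y\in D\mid L(c)(y)\geq s+t\text{ for all }c\in C\}
\]
contains $Mtv$. Let $y_t$ minimise $F$ on $K_t$. At a limit point of the $y_t$ as
$t\to0$, every $L(c)$ is at least $s$, while $F$ is at most $F(x)$. Hence every
$L(c)$ equals $s$ there, and injectivity gives $y_t\to x$. For small $t$, the set
$E_t=\{c\in C\mid L(c)(y_t)=s+t\}$ is not deficient. Otherwise, by
\eqref{eq:descent}, moving from $y_t$ in the direction $w_{E_t}$ would decrease
$F$ within $K_t$.

Consequently some $C'$ satisfying (1) is contained in $E_{t_n}$ for a sequence
$t_n\to0^+$. The lengths of the curves in $C'$ are analytic coordinates on $V$
near $x$. Let $\gamma(t)$ be the point where they all equal $s+t$, so that
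$\gamma(t_n)=y_{t_n}$ for large $n$. For $c\in C$, the analytic function
$L(c)(\gamma(t))-s-t$ is nonnegative at these $t_n$, and hence for all small
$t\geq0$. Local finiteness gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
Take $C'$ and $\gamma$ from Lemma \ref{lem:path}. Then
$dL(c)(\dot\gamma(0))\geq1$ for all $c\in C$, so it suffices to show that $C'$
fills. If the differentials are independent, then $C'=C$. If instead no curve is
neutral, suppose a curve $\delta$ crosses no curve of $C'$. Then
$dL(c)(\tw_\delta)=0$ for all $c\in C'$, and by (1) for all $c\in C$. This makes
$\delta$ neutral, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:minimal}]
By minimality, each $c\in C$ has a curve $c^*$ that crosses $c$ and no other
curve of $C$. By strict convexity, $L(c)$ is strictly increasing along one half
of the flow line of $\tw_{c^*}$ through $x$. The intermediate value theorem now
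gives the following. If $y$ is close to $x$, $L(c)(y)=s$ and $t>0$ is small, then
a twist along $c^*$ raises $L(c)$ to $s+t$, by an amount of twisting that tends
to zero as $(y,t)\to(x,0)$. This twist does not change the other lengths in $C$.
Start at $x$ and do this for each $c\in C$ in turn. The result is a point near
$x$ at which all curves in $C$ have length $s+t$. By local finiteness, they are
its systoles.
\end{proof}

\section{Rings of right-angled polygons}\label{sec:rings}

This section constructs the two pieces of the counterexample, and determines
their shortest curves and arcs.

\subsection{Blocks and rings}

Fix $q\in\{2,3\}$ and $a>0$, and define $h>0$ by
\begin{equation}\label{eq:h}
\sinh\tfrac a2\,\sinh\tfrac h2=\cos\tfrac{\pi}{2q}.
\end{equation}
Let $Q$ be the quadrilateral with three right angles and one angle $\pi/2q$ whose
sides not adjacent to that angle have lengths $a/2$ and $h/2$. Reflecting $Q$
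around its acute vertex gives a right-angled $4q$-gon $B$, the \emph{block}.
Label its sides cyclically
\[
\mathsf l_0,\ \mathsf t_0,\ \mathsf r_0,\ \mathsf b_0,\
\mathsf l_1,\ \mathsf t_1,\ \mathsf r_1,\ \mathsf b_1,\ \dots
\]
with indices modulo $q$. The $\mathsf l_j$ and $\mathsf r_j$ have length $h$ and
are the \emph{left} and \emph{right seams}. The top sides $\mathsf t_j$ and
bottom sides $\mathsf b_j$ have length $a$ and are called \emph{horizontal}.

A \emph{chord} is the common perpendicular of two left seams or of two right
seams. Since $q\leq3$, each chord cuts off a right-angled hexagon with three
consecutive sides $a,h,a$. Bisecting the hexagon into pentagons shows that every
chord has length $s/2$, where
\begin{equation}\label{eq:s}
\cosh\tfrac s4=\sinh a\,\sinh\tfrac h2=2\cos\tfrac{\pi}{2q}\,\cosh\tfrac a2 .
\end{equation}

Suppose two nonadjacent sides lie at distances $r,r'$ from the centre of $B$,
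with their midpoints subtending an angle $\theta\leq\pi$. Their distance $d$
satisfies $\cosh d=\sinh r\sinh r'-\cosh r\cosh r'\cos\theta$, which increases
with $\theta$. Considering the closest pair of each type gives three bounds.
\begin{itemize}
\item[(a)] A left seam and a right seam are at distance at least $a$.
\item[(b)] Two horizontal sides not joined by a seam are at distance at least
$d_1$, where
$\cosh\frac{d_1}2=\sinh h\sinh\frac a2=2\cos\frac\pi{2q}\cosh\frac h2$.
\item[(c)] A horizontal side and a nonadjacent seam are at distance at least
$d_2$, where
$\cosh d_2=\sinh a\sinh h=4\cos\frac\pi{2q}\cosh\frac a2\cosh\frac h2$.
\end{itemize}
The right-hand sides in (b) and (c) are at least
$\sqrt2\cosh\frac h2\geq\cosh\frac{h+\log2}2$. Therefore
\begin{equation}\label{eq:gap}
d_1\geq h+\log2,\qquad 2d_2\geq h+\log2 .
\end{equation}

\begin{Definition}[ring]
Take copies $B_i=B\times\{i\}$, $i\in\Z$. Glue $B_i$ to $B_{i+1}$ by the identity
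map along all right seams if $i$ is even, and along all left seams if $i$ is odd.
Call the result $\widetilde R$. Let $\rho$ be the rotation of $B$ taking
$\mathsf t_j$ to $\mathsf t_{j+1}$. For even $N\geq4$, the \emph{ring}
$R=R(q,N,a)$ is the quotient of $\widetilde R$ by $(p,i)\mapsto(\rho p,i+N)$.
\end{Definition}

The ring is an orientable hyperbolic surface of Euler characteristic $-(q-1)N$.
As $\rho$ permutes the top sides cyclically, and likewise the bottom sides, $R$
has two boundary geodesics, the \emph{top} and the \emph{bottom}. Each has length
$\ell=qNa$.

The copies of $\mathsf t_0$ form a line in $\widetilde R$, as do the copies of
$\mathsf b_0$. Parametrise both lines by arclength, passing from $B_i$ to
$B_{i+1}$ at time $ia$. This identifies the top and the bottom with
$\mathbb R/\ell\Z$. The seam $\mathsf r_0$ joins $\mathsf t_0$ to $\mathsf b_0$,
whereas $\mathsf l_0$ joins $\mathsf t_0$ to $\mathsf b_{-1}$. So the seams of
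$R$ are of two kinds.
\begin{equation}\label{eq:seams}
\begin{array}{ll}
i\text{ even:}&\text{from }ia\text{ on the top to }ia\text{ on the bottom},\\
i\text{ odd:}&\text{from }ia\text{ on the top to }ia+\ell/q\text{ on the bottom}.
\end{array}
\end{equation}

A chord and its mirror image in the neighbouring block form a closed geodesic of
length $s$. Let $C(R)$ be the set of these geodesics. It has $N$ elements if
$q=2$, and $3N$ if $q=3$.

\subsection{Key lemmas}

\begin{Lemma}\label{lem:curves}
If $Na>s$, every closed geodesic of $R$ not in $C(R)$ is longer than $s$. The
curves in $C(R)$ cut $R$ into disks and two annuli, one along each boundary
component.
\end{Lemma}

\begin{proof}
A closed geodesic that does not lift to a closed curve in $\widetilde R$ passes
between a left and a right seam at least $N$ times. By (a), its length is at
least $Na>s$. A closed geodesic in $\widetilde R$ enters at least two blocks. In
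the block of lowest index that it enters, it joins two distinct seams of the same
type, and likewise in the block of highest index. Its length is therefore at
least $s$. Equality means that it consists of two chords with the same endpoints,
so it projects to an element of $C(R)$.

The chord from $\mathsf l_j$ to $\mathsf l_{j+1}$ crosses the chords with an
endpoint on $\mathsf r_j$, so the union of the chords is connected. Each of the
convex pieces into which they cut $B$ therefore meets $\partial B$ in at most one
arc. Every seam has an endpoint of a chord in its interior. So such an arc either
lies in a seam, or consists of one horizontal side and an end of each adjacent
seam. Pieces with an arc of the first kind are glued in pairs to form disks.
Those with an arc of the second kind are glued cyclically to form the two annuli.
\end{proof}

\begin{Lemma}\label{lem:arcs}
A geodesic arc in $R$ perpendicular to $\partial R$ at both ends is either a seam
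or has length at least $h+\log2$.
\end{Lemma}

\begin{proof}
Suppose the arc is not a seam. If it lies in one block, it joins two horizontal
sides. These are not joined by a seam, as common perpendiculars are unique, so
the length is at least $d_1$. Otherwise its first and last segments each join a
horizontal side to a seam. This seam is not adjacent to the side, because two
perpendiculars to one line do not meet. The length is then at least $2d_2$. Now
apply \eqref{eq:gap}.
\end{proof}

The next lemma gives the rate at which the curves in $C(R)$ respond to the
boundary. The Teichm\"uller space $\T(R)$ is taken with variable boundary
lengths, and $L(\partial R)$ is their sum.

\begin{Lemma}\label{lem:average}
At the point of $\T(R)$ given by the ring,
\[
\frac1{|C(R)|}\sum_{c\in C(R)}dL(c)
=2\coth\tfrac s4\cdot a\tanh\tfrac a2\cdot d\log L(\partial R).
\]
\end{Lemma}

\begin{proof}
Regard $Q$ as an orbifold, with the side of length $a/2$ as boundary and the
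other three sides as mirrors. Then $R$ covers $Q$. Choose a finite cover
$\widehat R\to R$ that is regular over $Q$, with deck group $G$. The union of the
chords is invariant under the symmetries of $B$, so the preimage of $C(R)$ is
$G$-invariant. Its total length $\Phi$, and the total boundary length $\Psi$, are
therefore $G$-invariant functions on $\T(\widehat R)$.

Lift a tangent vector $v$ of $\T(R)$ to $\T(\widehat R)$. Averaging the lift over
$G$ does not change the values of $d\Phi$ and $d\Psi$ on it. The average is
tangent to the fixed point set of $G$, which is the Teichm\"uller space of $Q$, a
line with parameter $a$. On this line $\Phi$ is proportional to $s$, and $\Psi$
to $a$. Differentiating \eqref{eq:s} gives
\[
ds=2\coth\tfrac s4\cdot a\tanh\tfrac a2\cdot d\log a .
\]
Evaluated on the averaged vector, $ds=s\,d\log\Phi$ is the mean of the numbers
$dL(c)(v)$, and $d\log a=d\log\Psi$ is $d\log L(\partial R)(v)$.
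\end{proof}

\begin{Lemma}\label{lem:dual}
Let $q=2$ and let $\sigma$ be a seam. For each $c\in C(R)$ there is a simple
closed curve $c^*$ in the interior of $R$ that has algebraic intersection number
$\pm2$ with $c$, and is disjoint from $\sigma$ and from the other curves of
$C(R)$.
\end{Lemma}

\begin{proof}
The two chords of a block cross at its centre. They cut it into four pieces,
which contain alternately a top side and a bottom side. So the complement of
$C(R)$ consists of the two annuli only. Cutting along $\sigma$ turns these into
disks $D^+$ and $D^-$.

The curve $c$ passes through two block centres, which divide it into two arcs.
Along one arc, $D^+$ lies to the left of $c$ and $D^-$ to the right. Along the
other, the sides are reversed. Choose a point in the interior of each arc, away
from $\sigma$. Join the two points by one simple path in $D^+$ and one in $D^-$.
The resulting curve $c^*$ crosses $c$ twice, both times in the same direction.
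\end{proof}

\section{Example: a stationary point in genus 20}\label{sec:example}

\subsection{The surface}

Let $R_2=R(2,10,a_2)$ and $R_3=R(3,14,a_3)$, where
\[
\cosh a_2=k-1,\qquad\cosh a_3=\tfrac23k-1
\]
for a parameter $k>3$. By \eqref{eq:s}, the two rings have the same value of $s$.
Together with \eqref{eq:h}, this gives
\[
\cosh\tfrac s2=2k-1,\qquad
\sinh^2\tfrac{h_2}2=\frac1{k-2},\qquad
\sinh^2\tfrac{h_3}2=\frac9{4(k-3)} .
\]
The five lengths are monotone in $k$. Their values to three decimal places are
\[
\begin{array}{c|ccccc}
k&a_2&a_3&h_2&h_3&s\\\hline
3.4&1.522&0.715&1.535&3.197&4.887\\
3.5&1.567&0.795&1.491&2.993&4.956
\end{array}
\]
The ratio $a_2/a_3$ is larger than $2.1$ in the first row and smaller in the
second. Fix $k\in(3.4,3.5)$ at which it equals $2.1$. All four boundary geodesics
then have the same length $\ell=20a_2=42a_3$, and the table gives
\begin{equation}\label{eq:bounds}
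\ell>30,\qquad 10a_2>s,\qquad 14a_3>s,\qquad h_2+h_3<s<h_2+h_3+\log2 .
\end{equation}

Put $A=\cosh\frac{h_2}2\cosh\frac{h_3}2$ and
$A'=\sinh\frac{h_2}2\sinh\frac{h_3}2$. Since $h_2+h_3<s$, there is a unique
$\tau>0$ with
\begin{equation}\label{eq:tau}
A\cosh\tau+A'=\cosh\tfrac s2 .
\end{equation}
From $k<3.5$ one gets $A>3$, $A'>\sqrt3$ and $\cosh\frac s2<6$. Hence
$\cosh\tau<1.5$ and $\tau<1$.

Glue the point $p$ on the top of $R_3$ to the point $p+\tau$ on the top of $R_2$.
Glue the point $p$ on the bottom of $R_3$ to the point $p-\tau$ on the bottom of
$R_2$. The result is a closed orientable surface of Euler characteristic
$-10-28$, so with any marking it is a point $x\in\T_{20}$. Write $C_q=C(R_q)$.

\begin{Lemma}\label{lem:systoles}
The set of systoles at $x$ is $C=C_2\cup C_3\cup\{e\}$. Here $e$ is a curve made
of one seam from each ring, one arc of the top and one arc of the bottom.
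\end{Lemma}

\begin{proof}
Geodesics contained in one ring are covered by Lemma \ref{lem:curves}. Any other
closed geodesic is cut by the top and the bottom into arcs lying alternately in
$R_2$ and $R_3$. Each arc is homotopic, with endpoints sliding on the boundary,
to a perpendicular arc that is no longer than itself. Suppose the geodesic has
length at most $s$. By Lemma \ref{lem:arcs} and \eqref{eq:bounds}, there are just
two arcs, and they are homotopic to seams $\sigma\subset R_2$ and
$\sigma'\subset R_3$.

The geodesic is thus homotopic to a loop made of $\sigma$, $\sigma'$, a path
along the top and a path along the bottom. Let $u$ and $u'$ be the signed lengths
of these two paths, both measured from $\sigma$ to $\sigma'$. The holonomy of the
loop is $H(h_2)D(u')H(h_3)D(-u)$, where
\[
H(h)=\begin{pmatrix}\cosh\frac h2&\sinh\frac h2\\
\sinh\frac h2&\cosh\frac h2\end{pmatrix},\qquad
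D(u)=\begin{pmatrix}\exp\frac u2&0\\0&\exp(-\frac u2)\end{pmatrix}.
\]
Taking the trace shows that the length $L$ of the geodesic satisfies
\begin{equation}\label{eq:trace}
\cosh\tfrac L2=A\cosh\tfrac{u-u'}2+A'\cosh\tfrac{u+u'}2 .
\end{equation}

Let $p$ and $p'$ be the top endpoints of $\sigma$ and $\sigma'$, each in the
coordinate of its own ring. Let $\epsilon,\epsilon'\in\{0,1\}$ be the parities of
these seams in \eqref{eq:seams}. Modulo $\ell$,
\[
u\equiv p'-p+\tau,\qquad
u-u'\equiv2\tau+\epsilon\,\tfrac\ell2-\epsilon'\,\tfrac\ell3 .
\]
If either seam is odd, then $|u-u'|\geq\ell/6-2\tau>2\tau$. If both are even,
then $|u-u'|\geq2\tau$, with equality only when $u-u'=2\tau$. Comparing
\eqref{eq:trace} with \eqref{eq:tau} gives $L\geq s$. Equality holds exactly when
both seams are even, $u=\tau$ and $u'=-\tau$, and this requires $p\equiv p'$.

The even seams of $R_2$ start at the multiples of $\ell/10$, and those of $R_3$
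at the multiples of $\ell/21$. As $10$ and $21$ are coprime, $p\equiv p'\equiv0$.
So there is exactly one such geodesic $e$ of length $s$.
\end{proof}

\begin{Lemma}\label{lem:needed}
The set $C$ fills, and every filling subset of $C$ contains $C_2$.
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:curves}, the complement of $C_2\cup C_3$ consists of disks and
two annuli, whose cores are the top and the bottom. Both cores cross $e$, so $C$
fills.

The representative of $e$ in Lemma \ref{lem:systoles} meets the interior of $R_2$
only along one seam $\sigma$. For $c\in C_2$, Lemma \ref{lem:dual} gives a curve
$c^*$ disjoint from representatives of all the curves in $C\setminus\{c\}$. It is
essential, as its algebraic intersection number with $c$ is nonzero. Hence
$C\setminus\{c\}$ does not fill.
\end{proof}

\subsection{Proof of Theorem \ref{thm:negative}}

By Lemmas \ref{lem:systoles} and \ref{lem:needed}, $x\in\Sp_{20}$.

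To see that the cone of increase is full, let $\ell$ and $\tau$ vary freely in
the gluing construction, with $a_2=\ell/20$ and $a_3=\ell/42$. By \eqref{eq:s},
the vector $\partial_\ell$ lengthens every curve in $C_2\cup C_3$ at a positive
rate. The vector $\partial_\tau$ does not change these lengths. It lengthens $e$
at a positive rate, since $\cosh\frac{L(e)}2=A\cosh\tau+A'$ and $\tau>0$. So
$\partial_\ell+M\partial_\tau$ is increasing for large $M$.

The two rings have the same boundary and the same value of $s$. Lemma
\ref{lem:average} therefore gives the following relation at $x$:
\begin{equation}\label{eq:relation}
\frac1{42}\sum_{c\in C_3}dL(c)=\kappa\cdot\frac1{10}\sum_{c\in C_2}dL(c),
\qquad
\kappa=\frac{a_3\tanh(a_3/2)}{a_2\tanh(a_2/2)} .
\end{equation}
Since $a_3<a_2$, the constant satisfies $0<\kappa<1$.

Now let $v=\lim(y_n-x)/t_n$, with $y_n\in\Sp_{20}$ and $t_n\to0^+$. By local
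finiteness, for large $n$ the systoles at $y_n$ form a filling subset of $C$. By
Lemma \ref{lem:needed}, they include all of $C_2$. So at $y_n$ the curves in
$C_2$ have equal length, and no curve in $C_3$ is shorter. In the limit,
$dL(c)(v)$ takes a single value $\lambda$ for $c\in C_2$, and is at least
$\lambda$ for $c\in C_3$. Evaluating \eqref{eq:relation} on $v$ gives
$\lambda\leq\kappa\lambda$. Hence $\lambda\leq0$. \qed

\begin{Remark}\label{rem:fail}
Let $c\in C_2$. By \eqref{eq:relation}, the length differentials of
$C\setminus\{c\}$ have the same span as those of $C$, although $C\setminus\{c\}$
does not fill. This is the failure referred to in the introduction. It also
follows that $dL(c)(\tw_{c^*})=0$. So $c^*$ is neutral at $x$, as Theorem
\ref{thm:positive} requires of some curve.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{Akrout} H.~Akrout, Singularit\'es topologiques des systoles
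g\'en\'eralis\'ees, \emph{Topology} \textbf{42} (2003), 291--308.

\bibitem{Buser} P.~Buser, \emph{Geometry and spectra of compact Riemann
surfaces}, Birkh\"auser, Boston, 1992.

\bibitem{FB} M.~Fortier Bourque, Hyperbolic surfaces with sublinearly many
systoles that fill, \emph{Comment. Math. Helv.} \textbf{95} (2020), 515--534.

\bibitem{FBR} M.~Fortier Bourque and K.~Rafi, Local maxima of the systole
function, \emph{J. Eur. Math. Soc.} \textbf{24} (2022), 623--668,
arXiv:1807.08367.

\bibitem{IrmerRetraction} I.~Irmer, An equivariant deformation retraction of the
Thurston spine, arXiv:2211.03429.

\bibitem{Irmer} I.~Irmer, The Morse--Smale property of the Thurston spine,
\emph{SIGMA} \textbf{21} (2025), 027, arXiv:2401.05734.

\bibitem{Ji} L.~Ji, Well-rounded equivariant deformation retracts of
Teichm\"uller spaces, \emph{Enseign. Math.} \textbf{60} (2014), 109--129.

\bibitem{Kerckhoff} S.~Kerckhoff, The Nielsen realization problem,
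\emph{Ann. of Math.} \textbf{117} (1983), 235--265.

\bibitem{SchmutzMaxima} P.~Schmutz, Riemann surfaces with shortest geodesic of
maximal length, \emph{Geom. Funct. Anal.} \textbf{3} (1993), 564--631.

\bibitem{SchmutzMorse} P.~Schmutz Schaller, Systoles and topological Morse
functions for Riemann surfaces, \emph{J. Differential Geom.} \textbf{52} (1999),
407--452.

\bibitem{Thurston} W.~Thurston, A spine for Teichm\"uller space, preprint, 1985.

\bibitem{Wolpert} S.~Wolpert, An elementary formula for the Fenchel--Nielsen
twist, \emph{Comment. Math. Helv.} \textbf{56} (1981), 132--135.

\end{thebibliography}

\end{document}
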